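# Magnetization switching in small kinetic Ising grains: exact barriers and switching fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field needed to switch a single-domain grain in a given time first rises with the grain size and then falls. For the kinetic Ising model, the rising part of this curve has been described only by estimates. We determine it exactly, for long waiting times and periodic boundary conditions. In two dimensions, at every temperature below $T_c$, the barrier is proportional to the area of the Wulff shape inside a strip. In a window of fields around the thermodynamic spinodal, the first-passage time to zero magnetization is exponentially shorter than the switching time. In three dimensions, in the low-temperature limit, the barrier has three branches, corresponding to a perforated slab, a rod, and a cube.

## I. Introduction

A magnetic grain that stores a bit should be as small as possible, yet it must resist stray fields for years. The quantity that expresses this compromise is the switching field $H_{\rm sw}$, at which a grain of side $L$ reverses within a waiting time $t$. Magnetic force microscopy (MFM) measures it on individual grains by recording the sign of the magnetization $m$.

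Richards, Sides, Novotny, and Rikvold [1] showed that the kinetic Ising model reproduces the observed maximum of $H_{\rm sw}$ as a function of $L$. The rise occurs in the coexistence (CE) region, where a critical droplet of radius $R_c$ does not fit in the grain. There they wrote the lifetime in $d$ dimensions as $\ln\tau\approx2\beta\sigma L^{d-1}[1+O(HL)]$, with $\sigma$ the surface tension. The field term, which determines $H_{\rm sw}$, was left unspecified. They placed the thermodynamic spinodal, where the single-droplet (SD) region begins, at $2R_c\approx L$. Later work [2,3] used the free energy at fixed magnetization to estimate a barrier linear in $H$ and a different spinodal.

Rigorous results exist on either side of this range. In zero field, the exponential rate is known for a square with free boundaries at all $T<T_c$ [4], and in three dimensions as $T\to0$ [5]. For systems that comfortably contain a critical droplet, it was obtained in two dimensions by Schonmann and Shlosman [6] and refined by Gaudillière, Milanesi, and Vares [7]. Ben Arous and Cerf treated three dimensions as $T\to0$ [8]. We know of no exact result connecting these limits.

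The shapes that we need have appeared in other settings. A lens spanning a periodic system is the saddle between droplet and strip at fixed magnetization [9,10]. It is also a thin-wall instanton for tunneling with a compact direction [11,12]. Cylinders and punched slabs occur in simulations of fluids in periodic boxes [13]. In this article we find the barriers for the Ising dynamics itself and prove matching upper and lower bounds on the switching time.

Section II defines the model and lists the known results that we use. Section III constructs the critical shapes. Section IV states the results for observable quantities, and Sec. V compares them with earlier estimates. The proofs are in the Appendices.

## II. Model and Methods

The Hamiltonian is

$$
\mathcal H=-J\sum_{\langle i,j\rangle}s_is_j-H\sum_is_i ,\tag{1}
$$

on a periodic lattice of $L^d$ sites, with $m=L^{-d}\sum_is_i$ and $\beta=1/k_{\rm B}T$. Each spin flips at the Metropolis rate $\min(1,e^{-\beta\Delta E})$. Initially all spins are up, and $H<0$.

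The MFM observable is the probability $P(m>0)$ at time $t$. We define $H_{\rm sw}(L;t)$ as the smallest $|H|$ for which it is at most $1/2$. As in Ref. [1], $\tau$ is the mean first-passage time to $m\le0$.

The dynamics is attractive: two copies with ordered initial states and equally ordered fields can be coupled so that they remain ordered. Besides this and the Griffiths and FKG inequalities, we use three known facts for $d=2$ and $T<T_c$.

**(i) Surface tension** [14,15]. Let $\gamma(\mathbf n)$ be $\beta$ times the surface tension, extended to a norm. Its value along an axis is $\gamma_0=2\beta J+\ln\tanh\beta J$. It is the support function of the Wulff shape

$$
W=\{|x_1|\le\gamma_0,\ |x_2|\le Y(x_1)\},\qquad 
Y(x)=\operatorname{arccosh}(1+\cosh\gamma_0-\cosh x).\tag{2}
$$

At the dual temperature, spin correlations decay at the rate $\gamma$ and satisfy $\langle s_{\mathbf x}s_{\mathbf x'}\rangle_*\le e^{-\gamma(\mathbf x-\mathbf x')}$. In an $n\times n$ box with free boundaries they are at least $e^{-\gamma(\mathbf x-\mathbf x')-o(n)}$. The latter bound follows by chaining Griffiths' inequality along the segment in steps of large fixed length.

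**(ii) Small boxes** [16]. In an $n\times n$ box with any fixed boundary spins and bounded fields, the spectral gap is at least $e^{-Cn}$.

**(iii) Relaxation within a phase** [17]. Start the zero-field heat-bath dynamics on the torus from the equal mixture of the all-up and all-down states. Its total-variation distance from equilibrium tends to zero within a time $L^{o(1)}$.

For $d=3$ we use the Holley–Stroock bound [18]. If every state of a finite system can reach the ground state without rising more than $\Gamma$ above its initial energy, the Metropolis gap is at least a constant times $e^{-\beta\Gamma}$.

## III. Droplet Theory

This section identifies the critical shapes. The Appendices prove that they control the dynamics.

For $d=2$, rescale the grain to the unit torus and put

$$
b=2\beta m_{\rm s}|H|L ,\tag{3}
$$

where $m_{\rm s}$ is the spontaneous magnetization. A region $A$ of stable phase, with area $|A|$, has free energy $LF(A)/\beta$, where

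$$
F(A)=\Sigma(A)-b|A|,\qquad \Sigma(A)=\int_{\partial A}\gamma(\mathbf n).\tag{4}
$$

The usual critical droplet is $W/b$, with $F=|W|/b$. It fits in the torus when $b\ge2\gamma_0$.

For $b<2\gamma_0$, join the top and bottom caps of $W/b$ into a lens whose tips meet across the periodic boundary:

$$
\Lambda=\{|x_1|\le\tfrac12,\ |x_2|\le u(x_1)\},\qquad u(x)=\frac{Y(bx)-Y(b/2)}{b}.\tag{5}
$$

Concavity of $Y$ gives $u\le1/2$, so the lens fits. Since $\gamma(-Y'(x),1)=Y(x)-xY'(x)$, integration by parts yields

$$
\Sigma(\Lambda)=2B-2Y(b/2),\qquad b|\Lambda|=B-2Y(b/2),\tag{6}
$$

where $B=2\int_{-1/2}^{1/2}Y(bx)\,dx$. Thus $F(\Lambda)=B$. One formula covers both the lens and the droplet:

$$
\boxed{\,B(b)=\frac{|W\cap\{|x_1|\le b/2\}|}{b}=\frac4b\int_0^{\min(b/2,\,\gamma_0)}Y(x)\,dx\, }\tag{7}
$$

This function decreases strictly from $2\gamma_0$ to $0$ and is concave on $[0,2\gamma_0]$.

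The magnetization can also vanish through a subcritical Wulff droplet of area $1/2$. Such a droplet fits because $|W|>2\gamma_0^2$, and it is subcritical when $b<b_2\equiv\sqrt{2|W|}$. We therefore define

$$
B_0(b)=\begin{cases}\min\{B(b),\ b_2-b/2\},&b<b_2,\\ B(b),&b\ge b_2.\end{cases}\tag{8}
$$

For $d=3$ at low temperature, put $h=|H|L/2J$. A plate one layer thick that covers a fraction $a$ of a cross section costs about $4JL^2a$. It can thicken at no further cost of this order once the field energy of a layer exceeds the energy of its edge. Applying this condition to a plane with a square hole, to a strip, and to a square gives the three entries of

$$
\boxed{\,a(h)=\min\left\{\frac{2}{1+\sqrt{1+h^2}},\ \frac1h,\ \frac4{h^2}\right\}}\tag{9}
$$

The thickened shapes are a perforated slab for $h<4/3$, a rod for $4/3<h<4$, and a cube for $h>4$.

## IV. Exact Results for MFM Observables

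**Two dimensions.** *Fix $0<T<T_c$, $b>0$, and $\delta>0$, and let $L\to\infty$. Then*

$$
\begin{aligned}
P(m>m_{\rm s}-\delta)&\to1 &&\text{if }\ \limsup L^{-1}\ln t<B(b),\\
P(m<-m_{\rm s}+\delta)&\to1 &&\text{if }\ \liminf L^{-1}\ln t>B(b),
\end{aligned}\tag{10}
$$

*and the mean first-passage time satisfies*

$$
L^{-1}\ln\tau\to B_0(b).\tag{11}
$$

The proof is given in Appendices A–C.

Since $P(m>0)$ is monotonic in the field, Eq. (10) determines the switching field. As $t\to\infty$ at fixed $L/\ln t$, the curve converges to the parametric form

$$
\frac{L}{\ln t}=\frac1{B(b)},\qquad H_{\rm sw}\ln t=\frac{bB(b)}{2\beta m_{\rm s}},\qquad 0<b<\infty .\tag{12}
$$

The limit of $H_{\rm sw}\ln t$ is zero for $L\le L_0=\ln t/2\gamma_0$. It reaches its largest value, $|W|/2\beta m_{\rm s}$, at

$$
L_{\rm ThSp}=\frac4\Omega L_0,\qquad \Omega=\frac{|W|}{\gamma_0^2}.\tag{13}
$$

The ratio $4/\Omega$ tends to $4/\pi$ as $T\to T_c$ and to $1$ as $T\to0$.

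Expanding Eq. (7) at the two ends of the CE region gives

$$
\begin{aligned}
B(b)&=2\gamma_0-\frac{b^2}{12\sinh\gamma_0}+O(b^4)&&(b\to0),\\
|W|-bB(b)&\sim\tfrac83\sqrt{2\sinh\gamma_0}\,(\gamma_0-b/2)^{3/2}&&(b\uparrow2\gamma_0).
\end{aligned}\tag{14}
$$

The barrier has no term linear in the field, so $H_{\rm sw}$ starts as $(L-L_0)^{1/2}$. The thermodynamic spinodal is a singularity of order $3/2$, located at $2R_c=L$.

The exponents $B$ and $B_0$ differ exactly for $b_1<b<b_2$. Here $b_1$ is the root of $B(b)=b_2-b/2$ in $(0,2\gamma_0)$, which is unique by concavity. This window contains the spinodal. Within it, the grain reaches $m=0$ exponentially earlier than it switches.

**Three dimensions.** *Fix $h>0$. There is a constant $C$ such that the following holds for every sufficiently large $L$. Let $t=e^{\beta E}$ and $T\to0$. With probability tending to one, the state at time $t$ is*

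$$
\begin{aligned}
&\text{all up}&&\text{if }\ E<4JL^2a(h)-CJL,\\
&\text{all down}&&\text{if }\ E>4JL^2a(h)+CJL .
\end{aligned}\tag{15}
$$

The proof is given in Appendix D. Now put $L_0^2=k_{\rm B}T\ln t/4J$. Inverting Eq. (9) gives, for $T\to0$ and then large $L_0$ at fixed $L/L_0>1$,

$$
H_{\rm sw}\sim\frac{2J}{L_0^2}\min\left\{2\sqrt{L^2-L_0^2},\ L,\ 2L_0\right\}.\tag{16}
$$

There are thus two spinodals, at $L=2L_0/\sqrt3$ and $L=2L_0$, with a linear branch between them.

## V. Discussion

We have obtained the rising branch of the switching-field curve from the microscopic dynamics, with no adjustable parameters.

In two dimensions, the estimate of Ref. [3] reads $2\gamma_0-b/\Omega$ for $b<\Omega\gamma_0$ in our notation. It lies strictly below both $B$ and $B_0$ for $0<b<\Omega\gamma_0$, because minimizing at each fixed magnetization omits the cost of turning a droplet into a strip. It also gives $L_{\rm ThSp}=2L_0$ instead of Eq. (13). For example, at $b=2\gamma_0$ in the isotropic limit $T\to T_c$, the exponents are as follows.

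| Quantity | Exponent divided by $\gamma_0$ |
|---|---|
| Switching time, Eq. (10) | $\pi/2\approx1.57$ |
| First passage to $m=0$, Eq. (11) | $\sqrt{2\pi}-1\approx1.51$ |
| Estimate of Ref. [3] | $2-2/\pi\approx1.36$ |

The criterion $2R_c\approx L$ of Ref. [1] is therefore exact for switching in two dimensions. The cutoff $m=0$, however, does not measure the switching time near that point. In three dimensions at low temperature the criterion itself fails: the cube gives the barrier only when the grain is at least twice as wide as the cube.

These results concern the leading exponential order. We do not obtain prefactors, and the slow decrease of $H_{\rm sw}$ in the SD region appears on this scale as a plateau. We do not treat the multi-droplet region. The three-dimensional barrier at fixed positive temperature is also not determined here.

## Appendix A: Equilibrium weights

In Appendices A–C, $d=2$ and $\mu_0$ is the zero-field Gibbs measure. Tile the lattice with rectangular blocks of sides about $L^{1/3}$. Define the *profile* $\rho$ on the unit torus to be $(1-m_{\rm block}/m_{\rm s})/2$ on each block. Then $m=m_{\rm s}(1-2\int\rho)$, and the Gibbs measure in the field is proportional to $\mu_0e^{Lb\int\rho}$. We identify a set with its indicator and measure distances in the $L^1$ norm.

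We show that for fixed $p\ge0$ and $\delta>0$,

$$
\mu_0\big[\text{no polygonal set with }\Sigma\le p\text{ is within }\delta\text{ of }\rho\big]\le e^{-pL+o(L)} .\tag{A1}
$$

The argument adapts the skeleton method [15,19] to the torus.

**Loops.** The dual bonds between unlike spins form an even subgraph, with weight $w=e^{-2\beta J}$ per bond. Only one of the four homology classes occurs. The others correspond to antiperiodic boundaries and have no larger weight. We may therefore admit all even subgraphs, at the cost of a factor 4. Let $Z(\mathcal G)$ be their total weight on a graph $\mathcal G$.

Explore the subgraph as follows. From a starting vertex, inspect the uninspected incident bonds in a fixed order, and follow the first occupied one. Continue in this way until the walk returns to its start. Repeat, taking starting vertices in a fixed order. If $\mathcal G$ is the graph of uninspected bonds, the next loop equals $\lambda$ with probability

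$$
q_{\mathcal G}(\lambda)=w^{|\lambda|}\,Z(\mathcal G\setminus\Delta_\lambda)/Z(\mathcal G),
$$

where $\Delta_\lambda$ is the set of bonds that it inspects.

Let $\ell=\lfloor L^{1/4}\rfloor$. Cut each loop at its start, and again whenever it first reaches sup-distance $\ell$ from the previous cut. Call a loop *large* if it reaches this distance at least once. The weight $q$ factorizes into weights of the same form for the successive pieces.

By Griffiths' inequality, $Z(\mathcal G)/Z(\mathcal G\setminus\Delta)$ increases with $\mathcal G$. The weight of a piece starting at $\mathbf x$ therefore increases if its graph is restricted to the box of radius $\ell$ about $\mathbf x$. On that graph, the sum over pieces from $\mathbf x$ to $\mathbf x'$ is part of the high-temperature expansion of $\langle s_{\mathbf x}s_{\mathbf x'}\rangle_*$. It is at most $e^{-\gamma(\mathbf x-\mathbf x')}$.

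A given list of cut points for the large loops thus has probability at most $e^{-\Sigma_{\rm sk}}$, where $\Sigma_{\rm sk}$ is the sum of $\gamma$ over its chords. There are at most $(CL^2)^n$ lists with $n$ points, and each has $\Sigma_{\rm sk}\ge\gamma_0\ell n/2$. Since $\ell\gg\ln L$, the event $\Sigma_{\rm sk}>pL$ has probability at most $e^{-pL+o(L)}$.

Suppose that $\Sigma_{\rm sk}\le pL$, so that $n\le CL/\ell$. Reverse the spins inside each small loop, counting interiors modulo 2. The resulting configuration $\vartheta$ has only the large loops as interfaces. Replacing each piece by its chord changes $\{\vartheta=-1\}$ by an area $O(n\ell^2)=o(L^2)$. After rescaling, this gives a polygonal set $A$ with $\Sigma(A)\le p$. The blocks meeting large loops also have total area $o(L^2)$.

**Blocks.** In any other block, $\vartheta$ is constant. The rim of width $3\ell$ then contains a circuit of spins equal to $\vartheta$, with diagonal steps allowed. Otherwise a nearest-neighbor path of opposite spins would cross the rim while remaining inside one small loop.

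Call a block *anomalous* if its rim contains a circuit of some sign $\pm$ while the mean spin of its core differs from $\pm m_{\rm s}$ by more than $\delta'$. Condition on the outermost plus circuit. The law in the core then lies, in the FKG order, between the infinite-volume plus state and the plus state of the core. Both obey the law of large numbers with limit $m_{\rm s}$. Minus circuits are treated symmetrically.

A block is therefore anomalous with probability $o(1)$, uniformly in the spins outside it. There are about $L^{4/3}$ blocks, so a fraction exceeding $\delta'$ is anomalous with probability at most $e^{-cL^{4/3}}$. Outside this event, $\rho$ is within $C\delta'+o(1)$ of $A$. This proves Eq. (A1).

**Consequences.** Let $\tilde b(\mathbf x)$ be bounded, and put $\tilde F(A)=\Sigma(A)-\int_A\tilde b$. Suppose that $\tilde F\ge f_0$ for all polygonal sets within $\delta$ of a class $\mathcal C$ of profiles. Sort the profiles, in steps of $\delta$, by the least $\Sigma$ of such a set, and apply Eq. (A1) to each step. For large $L$ this gives

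$$
\mu_0\big[e^{L\int\tilde b\rho};\ \rho\in\mathcal C\big]\le e^{-L(f_0-C\delta)},\tag{A2}
$$

where $C$ depends only on $\sup|\tilde b|$. Only finitely many steps matter, because the integrand is at most $e^{O(L)}$.

A set with small $\Sigma$ has area near 0 or 1. By Eq. (A1) and symmetry, $\mu_0(m>0)\to1/2$. Moreover, under $\mu_0^\pm=\mu_0(\,\cdot\,|\pm m>0)$ the profile converges in probability to 0 and 1, respectively.

## Appendix B: Lower bounds on the switching time

Fix a small $\eta>0$. Let $u_1(x_1)$ and $u_2(x_2)$ be the integrals of a profile along vertical and horizontal lines. The quantity

$$
\phi=\max_{i=1,2}\int_0^1\min(u_i/\eta,1)\,dx
$$

detects whether the stable phase spans the torus. Its Lipschitz constant is $1/\eta$.

Let $A$ be polygonal with $\phi(A)<1$. Then some vertical line and some horizontal line each meet $A$ in length less than $\eta$. Cutting along them and using the planar Wulff inequality gives

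$$
\Sigma(A)\ge2\sqrt{|W||A|}-4\gamma_0\eta .\tag{B1}
$$

Suppose also that $\phi(A)\ge1-2\eta$, with the maximum attained at $i=1$. The empty columns have measure at most $2\eta$. The full columns have measure less than $\eta$, since every horizontal line crosses them. Place the vertical cut at $x_1=\pm1/2$.

For $0<b'\le2\gamma_0$, the points $(b'x_1,\pm Y(b'x_1))$ belong to $W$, so

$$
\gamma(\mathbf n)\ge b'x_1n_1+Y(b'x_1)|n_2| .
$$

Integrate over $\partial A$. By the divergence theorem, the first term gives $b'|A|-b'u_1(1/2)$. In the second, each column that is neither empty nor full meets $\partial A$ at least twice. Hence

$$
\Sigma(A)\ge B(b')+b'|A|-8\gamma_0\eta .\tag{B2}
$$

If $b\le2\gamma_0$, the choice $b'=b$ gives $F(A)\ge B(b)-C\eta$. If $b>2\gamma_0$ and $|A|\le v_b\equiv|W|/b^2$, the choice $b'=2\gamma_0$ gives the same bound, because $1/b'-(b-b')/b^2\ge1/b$.

For $v\le v_b$, define the set of configurations

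$$
\mathcal S=\Big\{\phi(\rho)<1-\eta,\ \ \textstyle\int\rho<v\Big\}.
$$

It contains all profiles near 0, so its weight under $\mu_0e^{Lb\int\rho}$ is at least $e^{-o(L)}$.

One flip moves the profile by $O(L^{-2})$. Consider a configuration that can leave $\mathcal S$ in one flip, and a polygonal set $A$ within $\eta^2/2$ of its profile. Then $\phi(A)<1$ and $|A|\le v+\eta^2$. In addition, either $\phi(A)\ge1-2\eta$ or $|A|\ge v-\eta^2$. Equations (A2), (B1), and (B2) bound the total weight of these configurations by $e^{-L(B_v-C\eta)}$, where

$$
B_v=\min\{B(b),\ 2\sqrt{|W|v}-bv\}.
$$

Start the process from the Gibbs measure conditioned on $\mathcal S$. Until it exits, it agrees with the stationary process in which exits are suppressed. Therefore

$$
\text{Prob(exit before }t)\le tL^2e^{-L(B_v-C\eta)+o(L)} .\tag{B3}
$$

For $v=\min(v_b,1/2)$ we have $B_v=B_0(b)$, and $m>0$ throughout $\mathcal S$. This gives the lower bound in Eq. (11).

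For $v=v_b$ we have $B_v=B(b)$. By Eqs. (A2) and (B1), the profiles in $\mathcal S$ with $\int\rho\ge\kappa$ have weight at most $\exp[-L(\sqrt{|W|\kappa}-C\eta)]$. Taking $\kappa=\delta/2m_{\rm s}$ and $\eta$ small gives the first line of Eq. (10).

Both conclusions concern increasing events. By attractivity they also hold for the all-up initial state.

## Appendix C: Upper bounds on the switching time

### 1. A comparison field

We replace the field by a weaker, nonuniform one. It leaves the barrier almost unchanged, but no state then lies much below the metastable phase.

Represent the torus by $Q=[-\frac12,\frac12]^2$, and let $\|\cdot\|$ be the norm with unit ball $W$. Put

$$
\mathbf z_0=\mathbf x\,\min(b/2,\,1/\|\mathbf x\|),\qquad \mathbf z=\chi\,\mathbf z_0 .
$$

Here $\chi$ is a function of $\max_i|x_i|$ that equals 1 up to $\frac12-\eta^2$ and falls linearly to 0 at $\frac12$. The field $\mathbf z$ is periodic and Lipschitz, with values in $W$. Since $\nabla\cdot\mathbf z_0\le b$ and $\mathbf x\cdot\nabla\chi\le0$, we have

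$$
\tilde b\equiv(1-\eta)\nabla\cdot\mathbf z+\eta b\le b .
$$

The divergence theorem and $\mathbf z\cdot\mathbf n\le\gamma(\mathbf n)$ give

$$
\tilde F(A)\ge-\eta b|A|,\tag{C1}
$$

with equality for the whole torus.

Apply in each block the average of the field $-\tilde b/(2\beta m_{\rm s}L)$. The resulting process dominates the original one. Its Gibbs measure is $\tilde\mu=\mu_0e^{L\int\tilde b\rho}/\tilde Z$, and Eqs. (A2) and (C1) give $\tilde Z\le e^{\eta bL+o(L)}$.

We use continuous paths of sets $A=K\cap Q$, with $K$ convex and symmetric about both axes. Their boundary arcs have curvature bounded below, so the length on which $\chi\ne1$ is $O(\eta)$. Up to $O(\eta)$, $\tilde F(A)$ is therefore the integral of $\gamma(\mathbf n)-\mathbf z_0\cdot\mathbf n\ge0$ over the part of $\partial K$ inside $Q$.

- For $b\ge2\gamma_0$, let $K=rW$ grow until it covers $Q$. The integral is at most $2r|W|(1-br/2)_+\le|W|/b$.
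- For $b<2\gamma_0$, we have $\mathbf z_0=b\mathbf x/2$ on $Q$. First take $K=r\Lambda$ with $0\le r\le1$. The integral is $r\Sigma(\Lambda)-br^2|\Lambda|$, which increases to $B$ by Eq. (6). Then move the two arcs vertically apart until $Q$ is covered. This lowers the integrand and removes parts of the arcs.
- For first passage with $b<b_2$, we may instead stop $rW$ at area $\frac12+\eta$. The integral is at most $b_2-b/2+O(\eta)$.

Thus there is a path to the whole torus with $\tilde F\le B+O(\eta)$. There is also a path to an area above $1/2$ with $\tilde F\le B_0+O(\eta)$.

### 2. Following a path with spin configurations

Let $\mathcal E$ be the Dirichlet form of the comparison process, and let $F_*$ be the maximum of $\tilde F$ on the chosen path. For small $\epsilon>0$ we construct a measure $\nu_{\rm end}$ whose profiles lie, with probability tending to one, within $C\epsilon$ of the final set. It satisfies

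$$
|\mu_0^+(f)-\nu_{\rm end}(f)|\le o(1)+\big[\tilde Z\,e^{L(F_*+C\epsilon)}\,\mathcal E(f)\big]^{1/2}\tag{C2}
$$

uniformly over functions $0\le f\le1$. Here $C$ may depend on $\eta$ but not on $\epsilon$.

Draw a grid of lattice lines about $\epsilon L$ apart, including the edges of $Q$. Given a set $G$ of grid sites and a sample $s$ from $\mu_0$, reverse the spins on $G$. Then treat each cell as follows.

- If none of its boundary was reversed, keep its interior.
- If all of its boundary was reversed, reverse its interior.
- Otherwise, resample its interior from the zero-field Gibbs measure with the new boundary spins.

Given its grid spins, the result has the same conditional law as $\mu_0$. Let $\nu_G$ be its law conditioned on $m(s)>0$. Then $\nu_\emptyset=\mu_0^+$, and $\nu_G=\mu_0^-$ when $G$ is the whole grid. Writing $\zeta^G$ for the grid configuration $\zeta$ reversed on $G$, we have

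$$
d\nu_G/d\mu_0\le3\max_\zeta\ \mu_0(\zeta)/\mu_0(\zeta^G).\tag{C3}
$$

For every $\zeta$, the partition function $Z_c$ of a cell obeys

$$
Z_c(\zeta^G)/Z_c(\zeta)\ge Z_c(+^G)/Z_c(+).\tag{C4}
$$

To see this, let $\Phi$ be the wired random-cluster measure of the cell [20]. Then $Z_c(\zeta)/Z_c(+)=\Phi(D_\zeta)$, where $D_\zeta$ is the decreasing event that no open path joins unlike boundary spins. Since $D_{\zeta^G}\supset D_\zeta\cap D_{+^G}$, the FKG inequality gives Eq. (C4).

Take $G=G(A)$, the grid sites in a set $A$ of the path. By duality, the right side of Eq. (C4) is the correlation of the dual spins at the points where $\partial A$ crosses the cell boundary. Pair these points along the arcs of $\partial A$ in the cell. Griffiths' inequality, fact (i), and the triangle inequality for $\gamma$ bound the product over cells below by $e^{-L\Sigma(A)-o(L)}$. Only boundedly many bonds along the grid change sign. The bound (C3) is therefore at most $e^{L\Sigma(A)+o(L)}$.

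Choose finitely many sets $A_k$ along the path, independently of $L$. Let consecutive sets differ by area less than $\epsilon^2/2$, and by length less than $\epsilon$ on the grid. Pass from $G(A_k)$ to $G(A_{k+1})$ one cell boundary at a time.

Each intermediate $G$ differs from $G(A_k)$ at no more than $2\epsilon L$ sites. Each such site changes the bound (C3) by a factor of at most $e^{8\beta J}$. Only $O(1/\epsilon)$ cells meet $\partial A_k\cup\partial A_{k+1}$. With $\nu_G$-probability tending to one, the profile is therefore within $C\epsilon$ of $A_k$. On that event,

$$
d\nu_G/d\tilde\mu\le\tilde Z\,e^{L(F_*+C\epsilon)} .\tag{C5}
$$

Two consecutive measures have the same marginal outside a square of $3\times3$ cells. They thus give the same mean to $\bar f$, the $\tilde\mu$-expectation of $f$ conditioned on the spins outside that square. Fact (ii) gives

$$
\tilde\mu[(f-\bar f)^2]\le e^{C\epsilon L}\mathcal E(f).
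$$

Bound $\nu_G|f-\bar f|$ by the Cauchy–Schwarz inequality and Eq. (C5), and sum over the steps. Their number is independent of $L$, so Eq. (C2) follows.

### 3. Conclusion

Let $f(s)$ be the probability that the comparison process started at $s$ has $m\ge-m_{\rm s}+\delta$ at time $t$. This function is increasing, and the spectral theorem gives $\mathcal E(f)\le1/t$. Suppose that $\liminf L^{-1}\ln t>B$. Choosing first $\eta$ and then $\epsilon$ small in Eq. (C2), we obtain $\mu_0^+(f)-\mu_0^-(f)\to0$.

By stationarity and Eqs. (A2) and (C1),

$$
\tilde\mu(f)\le\tilde Z^{-1}e^{\eta bL(1-\delta/2m_{\rm s})+o(L)} .
$$

With $\mu_0^-$-probability tending to one, $d\mu_0^-/d\tilde\mu\le\tilde Ze^{-\eta bL+o(L)}$. Hence $\mu_0^-(f)\to0$, and so $\mu_0(f)\to0$.

For first passage, let $f$ be the probability that $m$ stays positive up to time $t$. Again $f$ is increasing, and $\mathcal E(f)\le1/t$ by the spectral theorem for the killed process. Now $f=0$ wherever $m\le0$. Equation (C2) therefore gives $\mu_0(f)\to0$ whenever $\liminf L^{-1}\ln t>B_0$.

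It remains to start from the all-up state. Up to time $L$, dominate the process by the zero-field Metropolis process. We compare the latter with the heat-bath process, following Fill and Kahn [21]. Let $g$ be the density of the all-up state with respect to $\mu_0$, which is increasing. The two semigroups satisfy

$$
\frac{d}{dr}\,\mu_0\big[(P^{\rm M}_rg)(P^{\rm HB}_{L-r}f)\big]
=(\mathcal E_{\rm HB}-\mathcal E_{\rm M})\big(P^{\rm M}_rg,\,P^{\rm HB}_{L-r}f\big)\le0 ,
$$

because both arguments are increasing and the Metropolis rates are larger.

By fact (iii), the mean of $f$ at time $L$ is thus at most $2\mu_0(f)+o(1)$, which tends to zero. After time $L$, dominate by the comparison process. This proves the second line of Eq. (10).

It also shows that the first-passage time $\Theta$ satisfies $P(\Theta>t)\to0$ when $\liminf L^{-1}\ln t>B_0$. Attractivity gives $P(\Theta>kt)\le P(\Theta>t)^k$, so $\tau\le2t$ for large $L$. This completes the proof of Eq. (11).

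## Appendix D: Three dimensions

Let $A$ be the set of down spins, and let $E(A)$ be its energy relative to the all-up state. Let $M(A)$ count the lattice lines that contain spins of both signs. Each such line has at least two broken bonds, so

$$
E(A)\ge4JL^2e(A),\qquad e(A)=M(A)/L^2-h|A|/L^3 .
$$

We use the standard compressions [22]: for each direction in turn, move the down spins of every line to the start of that line. This preserves the volume and does not increase $M$. It also maps a single-flip path to a single-flip path. For compressed sets, $E=4JL^2e$.

The layers $S_1\supset\dots\supset S_L$ of a compressed set are staircases, which we rescale to the unit square. Let $p(S)$ be the fraction of mixed rows plus the fraction of mixed columns, and put $G(S)=p(S)-h|S|$. Then

$$
e(A)=L^{-1}\sum_jG(S_j)+|S_1|-|S_L| .\tag{D1}
$$

### 1. An inequality for two layers

Put $c=\min(1,1/h)$, and define $r>0$ by $2r=h(1-r^2)$. Then $a(h)=\min(1-r^2,\,c,\,4/h^2)$. Call a staircase *small* if its width and height are both less than $c$, and *large* otherwise.

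For $S\subset S'$ with $S$ small and $S'$ large, write $g=\max[G(S),G(S')]$ and $\Delta=|S'|-|S|$. We claim that

$$
g+\Delta\ge a(h).\tag{D2}
$$

Replace $S$ by its bounding $x\times y$ rectangle, and $S'$ by its union with that rectangle. This increases neither $g$ nor $\Delta$. Now $G(S)=x+y-hxy\ge0$. For $0\le\lambda\le1$,

$$
g+\Delta\ge G(S)+\lambda[p(S')-x-y]+(1-\lambda h)\Delta .\tag{D3}
$$

Let $\alpha_1$ and $\alpha_2$ be the fractions of full columns and full rows of $S'$. Put $\xi=1-x$ and $y_*=\xi/(1+h\xi)\le c$. There are four cases.

*Case 1: $\alpha_1=\alpha_2=0$.* Here $c=1/h$, and we may assume $g<1/h$. The width and height of $S'$ satisfy

$$
G(S')\ge 1/h-h(x'-1/h)(y'-1/h).
$$

Since $S'$ is large, both exceed $1/h$, and therefore $|S'|>1/h^2>|S|$. Both areas $v$ obey $2\sqrt v-hv\le g$, so $\Delta\ge4\sqrt{1-hg}/h^2$. By concavity in $g$, we obtain $g+\Delta\ge\min(4/h^2,1/h)$.

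*Case 2: exactly one $\alpha_i$ is positive, say $\alpha_2$.* Then $p(S')\ge1+(y-\alpha_2)_+$ and $\Delta\ge\xi\alpha_2$. For $y_*\le\lambda\le c$ we have $\lambda\ge(1-\lambda h)\xi\ge0$, and Eq. (D3) gives

$$
g+\Delta\ge x+y-hxy+\xi y+\lambda(1+h\xi)(y_*-y).
$$

At $y=y_*$ the right side equals

$$
\frac{1+\xi^2}{1+h\xi}=1-r^2+\frac{(\xi-r)^2}{1+h\xi}\ge a(h).
$$

For $y\ge y_*$, take $\lambda=y_*$. The bound becomes $G(S)+\xi y_*$, which increases with $y$. For $y\le y_*$, take $\lambda=c$. The bound is affine in $y$ and equals $x+c\xi\ge c$ at $y=0$.

*Case 3: both are positive, and $\alpha_1\le x$ or $\alpha_2\le y$.* By symmetry take $x\ge y$. Then $p(S')=2-\alpha_1-\alpha_2$, and

$$
\Delta\ge(1-x)\alpha_2+(1-y)\alpha_1\ge\xi(\alpha_1+\alpha_2).
$$

With $\lambda=y_*$, Eq. (D3) gives $g+\Delta\ge G(S)+\xi y_*+(1-y)y_*$. For $y\ge y_*$ this is at least the bound of Case 2. It is affine in $y$ and is at least $x+c\xi$ at $y=0$, which covers $y\le y_*$.

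*Case 4: $\alpha_1>x$ and $\alpha_2>y$.* Put $s=\sqrt{xy}$ and $q=\sqrt{1-|S'|}$. Then

$$
s+q\le\sqrt{\alpha_1\alpha_2}+\sqrt{(1-\alpha_1)(1-\alpha_2)}\le1 .
$$

From $g\ge2s-hs^2\ge s$ we get $s^2\le sg$. If $q\ge r$, then $g\ge2q-h(1-q^2)\ge2(q-r)$, so $q^2-r^2\le qg$. This last inequality is trivial for $q<r$. Hence

$$
g+\Delta=g+1-q^2-s^2\ge1-r^2+g(1-q-s)\ge a(h).
$$

This proves Eq. (D2).

### 2. Lower bound

Consider a compressed path from the all-up state. One flip changes each $G(S_j)$ by at most $O(1/L)$. Initially every layer that minimizes $G$ is small. Suppose that a large minimizer $S'$ appears, and consider the first step at which it does. Let $S$ be a minimizing layer just before that step.

If this layer is still small after the step, it is contained in $S'$, and its value of $G$ is within $O(1/L)$ of the minimum. Equations (D1) and (D2) then give $e\ge a(h)-O(1/L)$. If it has become large, apply Eq. (D2) to its states before and after the flip. This gives $G(S)\ge a(h)-O(1/L)$, and hence the same bound on $e$.

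Let $\Gamma_-=4JL^2a(h)-CJL$, with $C$ large enough. Every state reachable from the all-up state at energies below $\Gamma_-$ therefore has, after compression, a small minimizing layer. A small layer has $G>0$ unless it is empty. By Eq. (D1), each of these states other than the all-up state has $E>0$.

Reversibility bounds the probability of a state $A$ at any time by $e^{-\beta E(A)}$. The probability of leaving this set of states by time $t$ is thus at most $C_L\,t\,e^{-\beta\Gamma_-}$, with $C_L$ independent of $\beta$. Together these two bounds give the first line of Eq. (15).

### 3. Upper bound

Choose a staircase $S$ with $G(S)<0$ and $|S|\le a(h)+O(1/L)$. According to the branch of Eq. (9), it is the complement of a square of side just below $r$, a strip of width just above $1/h$, or a square of side just above $2/h$.

Fill $S$ in one layer after another, site by site and row by row. By Eq. (D1), the resulting sets $A_0\subset A_1\subset\cdots$ have $E\le\Gamma_+=4JL^2a(h)+CJL$. The last of them has $E<0$.

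To exclude deeper wells we use a standard argument based on

$$
E(A\cup A')+E(A\cap A')\le E(A)+E(A').\tag{D4}
$$

Let $A_n$ be the first set that has a subset of negative energy. Let $K$ be a smallest subset of $A_n$ with minimal energy, and put $K_j=A_j\cap K$. Equation (D4) gives $E(K_j)\le E(A_j)\le\Gamma_+$ for $j\le n$.

Given any state $U$ other than the all-down state, translate the construction so that $K\not\subset U$. For $j<n$ we have $E(U\cap K_j)\ge0$, so

$$
E(U\cup K_j)\le E(U)+\Gamma_+ .
$$

Also $E(U\cap K)>E(K)$, so $E(U\cup K)<E(U)$. By iteration, $U$ reaches the all-down ground state without rising above $E(U)+\Gamma_+$.

By the Holley–Stroock bound, the distance from equilibrium at time $t$ is at most $\exp(C_L\beta-c_L\,t\,e^{-\beta\Gamma_+})$, with $c_L>0$ independent of $\beta$. Equilibrium concentrates on the all-down state as $T\to0$. This gives the second line of Eq. (15).
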